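\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\E{\mathcal{E}}
\def\A{\mathsf{A}}
\def\B{\mathsf{B}}
\def\FF{\mathbb{F}}

\begin{document}

\title[Spectral growth as an invariant]{Spectral growth of Dirichlet forms as an invariant of von Neumann algebras with the Haagerup property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every function $f$ such that $f(x)/x^a$ is nondecreasing for some $a>1$, we construct a ${\rm II}_1$ factor on which the slowest possible eigenvalue growth of a Dirichlet form is $\exp f$, up to rescaling. The resulting numerical invariant takes exactly the values $\{0\}\cup[1,\infty]$ on separable ${\rm II}_1$ factors with the Haagerup property. No separable ${\rm II}_1$ factor with the Haagerup property contains all the others. Applications are given to positive definite functions on groups and to measure equivalence.
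\end{abstract}
\maketitle

\section{Introduction and description of the results}

A countable group $G$ has the Haagerup property when it carries a proper conditionally negative definite (c.n.d.) function $\ell$, see [CCJJV]. The growth of the sets $\{\ell\le\lambda\}$ makes the property quantitative. Subexponential growth forces $G$ to be amenable [GK]. Exponential growth occurs for the word length of a free group [Haa2] and for many other geometric examples. It implies that positive definite functions in $\bigcup_{p<\infty}l^p(G)$ converge pointwise to $1$, which Samei and Wiersma [SW] call the \emph{integrable Haagerup property} (see also [BG]). In the opposite direction, Austin [Aus] and Brieussel and Zheng [BZ] showed how to keep all c.n.d.\ functions small by placing suitable finite graphs inside a group. Their groups are amenable, however, and the von Neumann algebra of an amenable icc group remembers nothing of this geometry [Co].

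On a von Neumann algebra $N$ the role of $\ell$ is taken by a Dirichlet form $\E$, and the size of $\{\ell\le\lambda\}$ becomes the number $\beta_\E(\lambda)$ of eigenvalues in $[0,\lambda]$. Caspers and Skalski [CaSk] proved that the Haagerup property of $N$ amounts to the existence of a form with $\beta_\E(\lambda)<\infty$ for all $\lambda$. Cipriani and Sauvageot [CS] proposed the growth of $\beta_\E$ as the analogue of the growth of a group, and proved that subexponential growth implies amenability. This leaves open whether spectral growth can tell two nonamenable algebras with the Haagerup property apart. To our knowledge, no such algebra was known on which all Dirichlet forms grow faster than exponentially.

We show that it can, and that essentially every faster growth occurs. Let $f$ be a function such that $f(x)/x^a$ is nondecreasing for some $a>1$. Our main result, Theorem \ref{main}, provides a finitely generated group $G_f$ whose von Neumann algebra $N_f$ is a ${\rm II}_1$ factor such that, for large $\lambda$,
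\begin{align*}
\beta_\E(\lambda)&\le \exp f(C\lambda)&&\text{for one Dirichlet form $\E$ on $N_f$,}\\
\beta_\E(\lambda)&\ge \exp f(c_\E\lambda)&&\text{for every Dirichlet form $\E$ on $N_f$.}
\end{align*}
The lower bound holds with respect to every faithful normal state, and it passes to every von Neumann algebra containing $N_f$ with expectation.

It follows that the \emph{spectral growth exponent}
\[
\alpha(N)=\inf_{\E}\ \limsup_{\lambda\to\infty}\frac{\log\log\beta_\E(\lambda)}{\log\lambda}
\]
takes precisely the values $\{0\}\cup[1,\infty]$ on separable ${\rm II}_1$ factors with the Haagerup property. The gap produced by the theorem of [CS] is thus the only one. It also follows that \emph{there is no universal separable ${\rm II}_1$ factor with the Haagerup property}. The corresponding theorems of Ozawa [Oz], for all separable factors, and of Nicoara, Popa and Sasyk [NPS], for Connes embeddable ones, rest on (relative) property (T), which is not available here. On the group side, $G_f$ has the Haagerup property but not the integrable one, and the growth $f$ is preserved by measure equivalence.

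The difficulty is that a Dirichlet form on $L(G)$ need not be a Fourier multiplier, and its domain need not contain any nontrivial group element. All it supplies is a positive definite function close to $1$ on the generators. The Poincar\'e inequalities that constrain c.n.d.\ functions say nothing about the tail of such a function: on an amenable group it may have finite support. We use nonamenability to force, at each scale $k$, a correlation of size $e^{-\delta k}$ between the fixed vectors of two distant finite subgroups. We arrange that these subgroups generate a very large finite group in which their angle has cosine $O(2^{-k/2})$. The correlation can then only come from vectors fixed by the whole large group.

Several ingredients are borrowed. The group is a variant, over a free group, of the diagonal products of [BZ]. Its c.n.d.\ function adapts the walls of Cornulier, Stalder and Valette [CSV]. The finite groups are quotients of the Kac--Moody--Steinberg groups of Ershov and Jaikin-Zapirain [EJ], of the kind used by Kaufman and Oppenheim [KO], and their angle estimate follows the method of [DJ], [EJ]. The count of circuits in Lemma \ref{sparse} is modelled on the density model of random groups [Ol], and the use of Grothendieck's inequality there is as in [AN].

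Section 2 fixes the notions of spectral growth and passes from Dirichlet forms to positive definite functions. Section 3 prepares two families of expanders. Section 4 constructs the groups and proves the upper bound, and Section 5 proves the lower bound. Section 6 contains the main theorem and its consequences.

\section{Spectral growth of Dirichlet forms}

Let $M$ be a $\sigma$-finite von Neumann algebra. Its standard form $(M,L^2(M),L^2_+(M),J)$ does not depend on the choice of a state [Haa1], and we write $x\xi y=xJy^*J\xi$. By a \emph{Dirichlet form on $M$} we mean a completely Dirichlet form with respect to some faithful normal state, as in [C] and [CS, Section 2]. For lower bounds we only use the following. The form $\E$ is closed, densely defined and nonnegative. If $L$ is its generator, then $T_t=e^{-tL}$ is completely positive, that is, $[\xi_{ij}]\mapsto[T_t\xi_{ij}]$ preserves $L^2_+(\mathbb M_n(M))$ for all $n$.

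\begin{defn}[Spectral growth type and exponent]
Let $\beta_\E(\lambda)\in\mathbb N\cup\{\infty\}$ be the dimension of the spectral subspace of $L$ for $[0,\lambda]$. For infinite dimensional $M$ define $\alpha(M)\in[0,\infty]$ as in the Introduction. We say that $M$ has \emph{spectral growth type $f$} if some Dirichlet form on $M$ satisfies $\log\beta_\E(\lambda)\le f(C\lambda)$, and every Dirichlet form on $M$ satisfies $\log\beta_\E(\lambda)\ge f(c\lambda)$, for large $\lambda$ and with constants $c,C>0$ depending on the form.

A function $f:[1,\infty)\to[1,\infty)$ is \emph{admissible} if $f(x)/x^a$ is nondecreasing for some $a>1$. In that case $f(x)\ge x^a$, and $f(Cx)\ge Cf(x)$ for $C\ge1$.
\end{defn}

We shall quote two known results.

\begin{thm}\label{known}
{\rm i) [CaSk, Theorem 6.7]} A von Neumann algebra with separable predual has the Haagerup property if and only if it has a Dirichlet form with $\beta_\E(\lambda)<\infty$ for all $\lambda$.

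{\rm ii) [CS, Theorem 3.15]} If a $\sigma$-finite von Neumann algebra has a Dirichlet form with $\log\beta_\E(\lambda)=o(\lambda)$, then it is amenable.
\end{thm}

\begin{ex}\label{examples}
a) A c.n.d.\ function $\ell\ge0$ on a countable group $G$ defines the Dirichlet form $\E_\ell[\xi]=\sum_g\ell(g)|\xi(g)|^2$ on $L(G)$, see [CS, Section 2.1]. Its counting function is $\#\{\ell\le\lambda\}$.

b) The hyperfinite ${\rm II}_1$ factor is $R=L(S_\infty)$. The function $\ell=\sum_{n\ge1}(n+1)!\,1_{S_\infty\setminus S_n}$ is c.n.d., and $\#\{\ell\le\lambda\}\le\lambda$ for $\lambda\ge1$. Hence $\alpha(R)=0$.

c) For the free group on two generators, the word length gives $\alpha\le1$ and Theorem \ref{known} ii) gives $\alpha\ge1$.
\end{ex}

\begin{defn}[Stable embeddings]
We say that $N$ \emph{embeds stably} into $M$ if, for some $d\ge1$ and some projection $p\in\mathbb M_d(M)$, it is isomorphic to the range of a faithful normal conditional expectation on $p\mathbb M_d(M)p$. For ${\rm II}_1$ factors this just means that $N$ is a subfactor of an amplification of $M$.
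\end{defn}

\begin{lem}\label{transfer}
Let $G$ be a countable group such that $L(G)$ embeds stably into $M$, and let $\E$ be a Dirichlet form on $M$. There are positive definite functions $\varphi_t:G\to[0,1]$, converging pointwise to $1$ as $t\downarrow0$, and a constant $r$, such that
\[
\sum_{g\in K}\varphi_t(g)\le r\,\beta_\E(\lambda)+|K|e^{-t\lambda}
\]
for all finite $K\subseteq G$, all $t>0$ and all $\lambda\ge0$.
\end{lem}

\begin{proof}
Passing to $\mathbb M_d(M)$ and to the amplified form multiplies $\beta_\E$ by $r=d^2$, so we may take $d=1$. Let $u_g\in pMp$ be the group unitaries. Compose $x\mapsto pxp$ with the expectation and with the trace of $L(G)$ to obtain a normal state $\psi$ on $M$, and let $\zeta\in L^2_+(M)$ represent it. Since $\psi(u_g^*xu_g)=\psi(x)$, uniqueness of the representing vector gives $u_g\zeta u_g^*=\zeta$. The vectors $\zeta_g=u_g\zeta=\zeta u_g$ are orthonormal. Put $\varphi_t(g)=(\zeta_g|T_t\zeta_g)$, so that $\varphi_t\to1$ pointwise.

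For $g_1,\dots,g_n\in G$ and scalars $c_i$, the matrices $[c_i\bar c_j\,u_{g_i}\zeta u_{g_j}^*]$ and $[u_{g_i}\zeta u_{g_j}^*]$ lie in $L^2_+(\mathbb M_n(M))$. Pairing the first with the image of the second under $T_t$ gives a nonnegative number. As $u_{g_i}\zeta u_{g_j}^*=\zeta_{g_ig_j^{-1}}$, this says that $\varphi_t$ is positive definite. The inequality follows from $T_t\le 1_{[0,\lambda]}(L)+e^{-t\lambda}$ and the orthonormality of the $\zeta_g$.
\end{proof}

\section{Two families of expanders}

From now on $f$ is a fixed admissible function with exponent $a>1$. We fix $b\in(1,a)$ and an integer $s\ge8$ with $\lfloor s/2\rfloor(b-1)>1$. For a finite group $K$ we write $p(K)=|K|^{-1}\sum_{g\in K}g$.

\subsection{Large finite groups with a small angle}

\begin{lem}\label{finite}
For each integer $k\ge4$ there is a finite group $\Gamma_k$, generated by two subgroups $A_k$ and $B_k$ isomorphic to $(\mathbb Z/2)^{2k}$, such that:
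\begin{itemize}
\item[i)] $e^{f(k)}\le|\Gamma_k|\le e^{100f(k)}$;
\item[ii)] the inclusions of $A_k$ and $B_k$ into $A_k\times B_k$ extend to a homomorphism on $\Gamma_k$;
\item[iii)] $\|p(A_k)p(B_k)-p(\Gamma_k)\|\le7\cdot2^{-k/2}$ in every unitary representation of $\Gamma_k$.
\end{itemize}
\end{lem}

\begin{proof}
Let $q=2^k$ and $m=\lceil8f(k)/k\rceil$. In $SL_4(\FF_q[t]/(t^{m+1}))$ consider the groups of elementary matrices $X_i=e_{i,i+1}(t\FF_q)$, with indices modulo $4$. The groups $X_i$ and $X_{i+2}$ commute, while $X_i$ and $X_{i+1}$ generate the Heisenberg group over $\FF_q$. Put $A_k=X_1X_3$, $B_k=X_2X_4$ and $\Gamma_k=\langle A_k,B_k\rangle$. Reduction modulo $t^2$ proves ii).

All elements of $\Gamma_k$ are congruent to $1$ modulo $t$, so $|\Gamma_k|\le q^{16m}\le2^{144f(k)}\le e^{100f(k)}$. Next, $\Gamma_k$ contains $e_{i,i+j}(t^j\FF_q)$ for all $i$ and all $j\ge1$ not divisible by $4$. This follows by induction from the commutator relations, writing $j=(j-1)+1$ if $j\equiv2,3$ and $j=(j-3)+3$ if $j\equiv1$. The exponents $j\equiv1$ alone give $|\Gamma_k|\ge q^{m/4}\ge e^{f(k)}$.

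For iii) it suffices to work in a nontrivial irreducible representation, where $p(\Gamma_k)=0$. Put $\eta=q^{-1/2}\le1/4$ and $P_i=1-p(X_i)$. An irreducible representation of $\langle X_i,X_{i+1}\rangle$ is either a character or a Schr\"odinger representation. In the latter, $p(X_i)$ and $p(X_{i+1})$ project onto two lines whose angle has cosine $\eta$. Therefore $\|[P_i,P_{i+1}]\|\le\eta$, and the spectrum of $P_i+P_{i+1}$ avoids $(0,1-\eta)$. The second fact gives
\[
P_iP_{i+1}+P_{i+1}P_i\ge-\eta(P_i+P_{i+1}).
\]
Since $P_iP_{i+2}\ge0$, the injective operator $\Delta=\sum_iP_i$ satisfies $\Delta^2\ge(1-2\eta)\Delta$. Thus $\Delta\ge1/2$.

Let $P=p(A_k)$, $Q=p(B_k)$ and $c=\|PQ\|$. We may suppose $c>0$, so that $\|P+Q\|=1+c$. From $2-P-Q\ge\Delta/2\ge1/4$ we get $c\le3/4$. On the other hand $\|[P,Q]\|\le4\eta$, and
\[
PQP-(PQP)^2=Z^*Z,\qquad Z=(1-P)[Q,P].
\]
As $c^2$ is an eigenvalue of $PQP$, we have $c^2(1-c^2)\le16\eta^2$. Hence $c\le7\eta$.
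\end{proof}

\subsection{Sparse sets of words}

Let $F_1,F_2$ be free groups of rank $s$, let $H=F_1*F_2$, and let $\mathcal T$ be the Cayley tree of $H$. The left action of $H$ on the unoriented edges of $\mathcal T$ is free. Let $S^i_k$ be the sphere of radius $k$ in $F_i$, and $V=2s(2s-1)^{k-1}$ its cardinality.

Given $W\subseteq S_k^1\times S_k^2$, a \emph{$W$-segment} is a triple $\sigma=(y,u,v)$ with $y\in H$ and $(u,v)\in W$. We identify it with the geodesic from $yu$ to $yv$, which has length $2k$ and midpoint $y$, and which spells the reduced word $u^{-1}v$.

\begin{lem}\label{sparse}
There is a constant $C_0$ such that for all large $k$ there is a nonempty set $W_k\subseteq S^1_k\times S^2_k$ with the following properties.
\begin{itemize}
\item[i)] For all vectors $\xi_u$ $(u\in S_k^1)$ and $\eta_v$ $(v\in S^2_k)$ in the unit ball of a Hilbert space,
\[
\Big|V^{-2}\sum_{u,v}(\xi_u|\eta_v)\Big|\le4\max_{(u,v)\in W_k}|(\xi_u|\eta_v)|+8\cdot2^{-k/(2s)} .
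\]
\item[ii)] A subtree of $\mathcal T$ with $n$ edges contains at most $C_0(n/k)^b$ $W_k$-segments.
\end{itemize}
\end{lem}

\begin{proof}
Put $D=2^{k/s}$ and $\rho=k/(4s)$. Let $W'$ contain each pair $(u,v)$ independently with probability $D/V$.

\emph{Step 1: discrepancy.} For fixed signs $\epsilon_u,\epsilon'_v$, Bernstein's inequality shows that
\begin{equation}\label{cut}
\Big|\sum_{u,v}\big(1_{W'}(u,v)-D/V\big)\epsilon_u\epsilon'_v\Big|\le3V\sqrt D
\end{equation}
fails with probability at most $2e^{-9V/4}$. There are $4^V$ choices of signs. So, with probability tending to $1$, \eqref{cut} holds for all of them, and in particular $|W'|\le4DV$.

\emph{Step 2: circuits.} A \emph{circuit} is a sequence of $m\le s$ distinct $(S_k^1\times S_k^2)$-segments, with endpoints $x_i,x_i'$ taken in either order, such that $d(x_i',x_{i+1})\le\rho$ for all $i$ modulo $m$. Its \emph{support} is the set of pairs $(u,v)$ that occur in it. We claim that the number of supports of cardinality $j$ is at most
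\begin{equation}\label{supports}
k^{C}(2s)^{jk+k/8},
\end{equation}
where $C$ depends only on $s$.

Number the $j$ words $u^{-1}v$ of the support. They have $2jk$ letter positions in total. Record $m$, the word carried by each segment, the direction in which each segment is traversed, and the mutual distances of the $2m$ endpoints. These distances are at most $3sk$, so there are at most $k^C$ records. The distances determine the subtree spanned by the endpoints, up to an isometry respecting the endpoints. The record therefore tells which positions are placed on a common edge, and whether the corresponding letters are equal or inverse. Consider the equivalence relation on positions generated by being placed on a common edge. Given the record, the words are determined by one letter from each class, for which there are at most $2s$ choices.

Now join the segments by the geodesics $[x_i',x_{i+1}]$ to get a closed path in $\mathcal T$. Every edge of a segment is crossed again, by another segment or by a joining geodesic. Two distinct segments cannot place the same position on the same edge, because $H$ acts freely on edges. Hence a position that is alone in its class is placed on an edge of a joining geodesic, and different such positions use different edges. There are thus at most $s\rho=k/4$ singleton classes, and at most $jk+k/8$ classes in all. This proves \eqref{supports}.

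Since $V\ge(2s-1)^k$ and $(2s/(2s-1))^s\le e$, the expected number of supports contained in $W'$ is at most
\[
\sum_{j=1}^sk^C(2s)^{k/8}\Big(\frac{(2s)^kD}{(2s-1)^k}\Big)^j\le s\,k^C\big(2e(2s)^{1/8}\big)^k=o(V).
\]
Here we used that $2e(2s)^{1/8}<2s-1$ for $s\ge8$. For large $k$ we may therefore choose $W'$ which satisfies \eqref{cut} for all signs and contains at most $V$ supports. Delete one pair from each of them and call the result $W_k$. There is no circuit of $W_k$-segments. Moreover $0<|W_k|\le4DV$, and \eqref{cut} holds for $W_k$ with $4$ in place of $3$.

\emph{Step 3: proof of i).} We use Grothendieck's inequality: if a real matrix $[m_{uv}]$ satisfies $|\sum m_{uv}\epsilon_u\epsilon_v'|\le1$ for all signs, then $|\sum m_{uv}(\xi_u|\eta_v)|\le2$ for all vectors in the unit ball of a real Hilbert space [Pi]. The same then holds for a complex Hilbert space, by multiplying the $\eta_v$ by a common phase and taking real parts. Thus
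\[
\Big|\sum_{u,v}\big(1_{W_k}(u,v)-D/V\big)(\xi_u|\eta_v)\Big|\le8V\sqrt D ,
\]
and i) follows after division by $DV$.

\emph{Step 4: proof of ii).} We may assume that the subtree contains a segment. Choose in it a maximal set $Z$ of vertices at mutual distances greater than $\rho/2$. The balls of radius $\rho/4$ about the points of $Z$ are disjoint, and each contains at least $\rho/4$ vertices of the subtree. Hence $r:=|Z|\le32sn/k$. Assign to each vertex a point of $Z$ within distance $\rho/2$. The $W_k$-segments in the subtree become the edges of a multigraph on $Z$. It has no cycle of length at most $s$, loops and double edges included, since such a cycle would be a circuit.

This multigraph has at most $2r^b$ edges. Otherwise, by successively removing vertices of small degree, we would find a nonempty subgraph with all degrees greater than $2r^{b-1}\ge r^{b-1}+1$. The nonbacktracking paths of length $\lfloor s/2\rfloor$ from one of its vertices would have more than $r$ distinct endpoints, by the choice of $s$. So ii) holds with $C_0=2(32s)^b$.
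\end{proof}

\section{The groups $G_f$ and a conditionally negative definite function}

\subsection{Construction}

Call $k$ a \emph{scale} if it is a power of $2$ large enough for Lemmas \ref{finite} and \ref{sparse}. Let $\Sigma$ be the set of all $W_k$-segments, $k$ running over the scales. The group $H$ acts freely on $\Sigma$ by $h(y,u,v)=(hy,u,v)$.

Let $E=(\mathbb Z/2)^2$. At each vertex $x\in H$ place two copies $E_x$, $E'_x$ of $E$, called \emph{lamps}, and put
\[
\A=\bigoplus_{x\in H}E_x,\qquad \B=\bigoplus_{x\in H}E'_x .
\]
The group $H$ acts on the free product $\A*\B$ by translating the lamps. For each scale $k$, identify each of $A_k$ and $B_k$ with a direct sum of $k$ copies of $E$, numbered $k+1,\dots,2k$. For a segment $\sigma=(y,u,v)$ of scale $k$, define the sets of vertices
\begin{align*}
U_\sigma&=\{yw:\ w\in F_1\text{ begins with }u,\ k<|w|\le2k\},\\
U'_\sigma&=\{yw:\ w\in F_2\text{ begins with }v,\ k<|w|\le2k\}.
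\end{align*}
Every edge of $\sigma$ separates $U_\sigma$ from $U'_\sigma$. Define a homomorphism $\theta_\sigma:\A*\B\to\Gamma_k$ as follows. For $yw\in U_\sigma$ it maps $E_{yw}$ identically onto the summand of $A_k$ numbered $|w|$. For $yw\in U'_\sigma$ it maps $E'_{yw}$ identically onto the summand of $B_k$ numbered $|w|$. It kills all other lamps. Let also $\theta_0:\A*\B\to\A\times\B$ be the canonical map, written $\theta_0(l)=(l_\A,l_\B)$.

\begin{defn}[The group $G_f$]
Let $\Lambda$ be the quotient of $\A*\B$ by the intersection of the kernels of $\theta_0$ and of all $\theta_\sigma$, $\sigma\in\Sigma$. Since $\theta_{h\sigma}(h\cdot l)=\theta_\sigma(l)$, the action of $H$ descends to $\Lambda$, and we set
\[
G=G_f=\Lambda\rtimes H .
\]
\end{defn}

The groups $\A$ and $\B$ embed into $\Lambda$. The group $G$ is generated by the finite set $\mathcal S$ consisting of the free generators of $H$, their inverses, and all elements of the two lamps at the vertex $1$. We shall repeatedly use an immediate consequence of the definition. If $l$ is a product of elements of lamps, and either no $E_x$ with $x\in U_\sigma$ occurs or no $E'_x$ with $x\in U'_\sigma$ occurs, then
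\begin{equation}\label{abelian}
\theta_\sigma(l)=\theta_\sigma(l_\A)\,\theta_\sigma(l_\B).
\end{equation}

For $u\in S^i_k$, a \emph{$u$-ray} is the set of prefixes of lengths $k+1,\dots,2k$ of a word in $S^i_{2k}$ beginning with $u$. For a set $I$ of vertices put $\A_I=\bigoplus_{x\in I}E_x$ and $\B_I=\bigoplus_{x\in I}E'_x$.

\begin{lem}\label{copy}
Let $k$ be a scale, $(u,v)\in W_k$, $I$ a $u$-ray and $I'$ a $v$-ray. There is an isomorphism from $K=\langle\A_I,\B_{I'}\rangle\subseteq\Lambda$ onto $\Gamma_k$ carrying $\A_I$ onto $A_k$ and $\B_{I'}$ onto $B_k$.
\end{lem}

\begin{proof}
Let $\sigma=(1,u,v)$. Then $\theta_\sigma$ maps $\A_I$ and $\B_{I'}$ isomorphically onto $A_k$ and $B_k$, and we need only show that it is injective on $K$. Let $l\in K$ with $\theta_\sigma(l)=1$. Lemma \ref{finite} ii) gives $\theta_\sigma(l_\A)=\theta_\sigma(l_\B)=1$, so $\theta_0(l)=1$.

Any pair $(x,x')\in U_\tau\times U'_\tau$ determines the segment $\tau$. Indeed, write $x=yw$ and $x'=yw'$ as in the definition. The normal form of $x^{-1}x'=w^{-1}w'$ in $F_1*F_2$ determines $w$ and $w'$, hence $y$. The length of $w$ determines the scale, since scales are powers of $2$, and the two words of $\tau$ are prefixes of $w$ and $w'$.

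As $I\times I'\subseteq U_\sigma\times U'_\sigma$, for every $\tau\ne\sigma$ either $I$ misses $U_\tau$ or $I'$ misses $U'_\tau$. By \eqref{abelian}, $\theta_\tau(l)=1$. Hence $l=1$.
\end{proof}

\subsection{The upper bound}

\begin{thm}\label{upper}
There are a c.n.d.\ function $\ell:G\to\mathbb N$ and a constant $C$ such that
\[
\#\{g\in G:\ell(g)\le\lambda\}\le\exp f(C\lambda)\qquad(\lambda\ge1).
\]
Moreover, $\Lambda$ is locally finite and $G$ is icc.
\end{thm}

\begin{proof}
A \emph{half-tree} is one of the two sets of vertices obtained by removing an edge from $\mathcal T$. For a half-tree $Y$, let $\Lambda_Y$ be the subgroup generated by the lamps at the vertices of $Y$. The group $G$ acts on the set of pairs $(Y,l\Lambda_Y)$, $l\in\Lambda$, by
\[
l_0(Y,l\Lambda_Y)=(Y,l_0l\Lambda_Y),\qquad h(Y,l\Lambda_Y)=(hY,hlh^{-1}\Lambda_{hY}).
\]
Let $\mathcal H=\{(Y,\Lambda_Y):1\in Y\}$. For $g=lh$ we have $g\mathcal H=\{(Y,l\Lambda_Y):h\in Y\}$. For an edge $\mathfrak e$, let $Y_{\mathfrak e}$ be its side containing $1$, and put
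\[
\mathcal C(g)=\{\mathfrak e:\ h\notin Y_{\mathfrak e}\ \text{ or }\ l\notin\Lambda_{Y_{\mathfrak e}}\}.
\]
This set is finite: it lies in any subtree containing $1$, $h$ and the lamps of some expression for $l$. If $\mathfrak e'$ lies between $1$ and $\mathfrak e$, then $Y_{\mathfrak e'}\subseteq Y_{\mathfrak e}$. Hence $\mathcal C(g)$ is the edge set of a subtree containing $1$, with which we identify it.

Both $\mathcal H\setminus g\mathcal H$ and $g\mathcal H\setminus\mathcal H$ have cardinality
\[
|h|+\#\{Y:\ 1,h\in Y,\ l\notin\Lambda_Y\}=|\mathcal C(g)|.
\]
Therefore $\ell(g):=|\mathcal C(g)|=\frac12\|1_{\mathcal H}-1_{g\mathcal H}\|_2^2$ is c.n.d.

Fix a subtree $\mathcal C\ni1$ with at most $n$ edges, $n\ge1$, and suppose that $\mathcal C(g)=\mathcal C$. If a vertex $x$ is outside $\mathcal C$, the last edge $\mathfrak e$ of $[1,x]$ is not in $\mathcal C$, and $x\notin Y_{\mathfrak e}$. This shows that $h$ and the supports of $l_\A$ and $l_\B$ lie in $\mathcal C$. If a segment $\sigma\in\Sigma$ has an edge $\mathfrak e$ outside $\mathcal C$, then $l\in\Lambda_{Y_{\mathfrak e}}$ and $Y_{\mathfrak e}$ misses $U_\sigma$ or $U_\sigma'$. So \eqref{abelian} holds for this $\sigma$.

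Consequently $g$ is determined by $h$, by $\theta_0(l)$, and by the $\theta_\sigma(l)$ with $\sigma\subseteq\mathcal C$. By Lemmas \ref{finite} i) and \ref{sparse} ii), with sums taken over the scales $k\le n$,
\begin{align*}
\log\#\{g:\mathcal C(g)=\mathcal C\}&\le\log\big((n+1)16^{n+1}\big)+100\,C_0\sum_k(n/k)^bf(k)\\
&\le O(n)+100\,C_0\,f(n)\sum_k(k/n)^{a-b}=O(f(n)).
\end{align*}
Each $\mathcal C$ is the range of a closed walk from $1$ of length at most $2n$, so there are $e^{O(n)}$ possible subtrees. Thus $\log\#\{\ell\le n\}=O(f(n))$, which gives the bound because $f$ is admissible.

The function $\ell$ is proper, and it is bounded on the subgroup generated by finitely many lamps. So $\Lambda$ is locally finite. Elements outside $\Lambda$ have infinite conjugacy classes because $H$ is icc. To $l\in\Lambda\setminus\{1\}$ attach the support of $\theta_0(l)$ if $\theta_0(l)\ne1$, and the set $\{\sigma:\theta_\sigma(l)\ne1\}$ otherwise. By the above this is a nonempty finite subset of a free $H$-set, and it depends equivariantly on $l$. Hence the $H$-orbit of $l$ is infinite.
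\end{proof}

\section{Positive definite functions on $G_f$}

Put $\delta=1/(8s)$. Choose $\kappa\in(0,1/2]$ with $32(\kappa\log(1/\kappa)+2\kappa)\le\delta$, and put $\varepsilon=\kappa/192$. A unit vector $\xi$ in a unitary representation of $G$ is \emph{$\varepsilon$-invariant} if $\|g\xi-\xi\|\le\varepsilon$ for all $g\in\mathcal S$.

The next lemma is where nonamenability enters. It recovers an $\varepsilon$-invariant vector, at a small exponential cost, from vectors that are fixed by all the lamps on a long ray.

\begin{lem}\label{spread}
Let $\xi$ be $\varepsilon$-invariant and $k\ge4$. There are vectors $\xi_u$, $u\in S_k^1$, such that
\[
\Big\|\xi-V^{-1}\sum_u\xi_u\Big\|\le\frac14
\]
and each $\xi_u$ is a finite sum $\sum_i c_i\,p(\A_{I_i})g_i\xi$, where the $I_i$ are $u$-rays, $g_i\in G$, and $\sum_i|c_i|\le e^{\delta k}$. The same holds with $F_2$ and $\B$ in place of $F_1$ and $\A$.
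\end{lem}

\begin{proof}
Let $\mu$ be the law of one step of the lazy simple random walk $(w_j)$ on $F_1$, which starts at $w_0=1$ and stays in place with probability $1/2$. Write $p_x=p(E_x)$. The operator $X=p_1\mu p_1$ is a positive contraction, and $\|\xi-X\xi\|\le3\varepsilon$. Since $hp_xh^{-1}=p_{hx}$,
\begin{equation}\label{FK}
X^j=\mathbb E\big[p_{w_0}p_{w_1}\cdots p_{w_j}\,w_j\big]\qquad(j\ge1).
\end{equation}
Let $n=32k$ and consider the polynomial
\[
\Phi(x)=\sum_{0\le i\le\kappa n}\binom ni(1-x)^ix^{n-i}=\sum_{j=16k}^{32k}\gamma_jx^j .
\]
Its coefficients satisfy
\[
\sum_j|\gamma_j|\le\sum_{i\le\kappa n}\binom ni2^i\le\kappa^{-\kappa n}(1+2\kappa)^n\le e^{\delta k}.
\]
For $x\in[0,1]$, the number $1-\Phi(x)$ is the probability that a binomial variable with parameters $n$ and $1-x$ exceeds $\kappa n$. It lies in $[0,1]$ and is at most $(1-x)/\kappa$ by Markov's inequality. Therefore
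\[
\|\xi-\Phi(X)\xi\|^2\le(\xi|(1-\Phi(X))\xi)\le3\varepsilon/\kappa=1/64 .
\]

In one step, the conditional expectation of $2^{-|w_j|}$ is multiplied by at most $\frac12+\frac12(\frac1s+\frac12)\le\frac{13}{16}$. For $j\ge16k$ this gives
\[
\mathbb P(|w_j|<2k)\le4^k(13/16)^{16k}\le e^{-k}.
\]
Let $\Omega_{j,u}$ be the event that $|w_j|\ge2k$ and $w_j$ begins with $u$. By symmetry its probability is at most $1/V$. Define
\[
\xi_u=V\sum_j\gamma_j\,\mathbb E\big[1_{\Omega_{j,u}}\,p_{w_0}\cdots p_{w_j}\,w_j\xi\big].
\]
By \eqref{FK}, $V^{-1}\sum_u\xi_u$ differs from $\Phi(X)\xi$ by at most $e^{\delta k}e^{-k}\le1/8$ in norm. This proves the first assertion.

On $\Omega_{j,u}$ the walk has visited every vertex of the geodesic $[1,w_j]$, and hence every vertex of some $u$-ray $I$. As the $p_x$ are commuting projections, $p_{w_0}\cdots p_{w_j}w_j$ is unchanged by left multiplication by $p(\A_I)$. It is therefore a convex combination of elements $p(\A_I)g$ with $g\in G$, and the second assertion follows.
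\end{proof}

The key estimate of the paper is the following. Note that $\varepsilon$ does not depend on the scale.

\begin{thm}\label{lower}
Let $\varphi$ be a positive definite function on $G$ with $\varphi(1)=1$ and $\operatorname{Re}\varphi\ge1-\varepsilon^2/2$ on $\mathcal S$. For every large scale $k$ there is a finite subgroup $K\subseteq G$ such that
\[
|K|\ge e^{f(k)}\qquad\text{and}\qquad\frac1{|K|}\sum_{g\in K}\varphi(g)\ge e^{-k}.
\]
\end{thm}

\begin{proof}
Write $\varphi(g)=(\xi|g\xi)$, so that $\xi$ is $\varepsilon$-invariant. Let $\xi_u$, $u\in S^1_k$, and $\eta_v$, $v\in S^2_k$, be given by the two versions of Lemma \ref{spread}. They have norm at most $e^{\delta k}$, and both averages are within $1/4$ of $\xi$. The scalar product of the averages thus has modulus at least $7/16$. By Lemma \ref{sparse} i),
\[
\frac7{16}\le4\max_{(u,v)\in W_k}|(\xi_u|\eta_v)|+8e^{2\delta k}2^{-k/(2s)} .
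\]
The last term tends to $0$, because $2\delta=1/(4s)<(\log2)/(2s)$. For large $k$ there is therefore $(u,v)\in W_k$ with $|(\xi_u|\eta_v)|\ge1/10$. Expanding $\xi_u$ and $\eta_v$, we find a $u$-ray $I$, a $v$-ray $I'$ and $g_0,g_1\in G$ with
\[
\big|\big(g_0\xi\,\big|\,p(\A_I)p(\B_{I'})g_1\xi\big)\big|\ge\tfrac1{10}e^{-2\delta k}.
\]
Let $K_0=\langle\A_I,\B_{I'}\rangle$. By Lemmas \ref{copy} and \ref{finite}, $|K_0|\ge e^{f(k)}$ and $p(\A_I)p(\B_{I'})$ is within $7\cdot2^{-k/2}$ of the projection $p(K_0)$. Since $2\delta\le1/32$, for large $k$ we obtain
\[
\|p(K_0)g_0\xi\|\ge\tfrac1{10}e^{-2\delta k}-7\cdot2^{-k/2}\ge e^{-k/2}.
\]
The mean of $\varphi$ over $K=g_0^{-1}K_0g_0$ equals $\|p(K_0)g_0\xi\|^2$.
\end{proof}

\begin{cor}\label{count}
Let $\varphi:G\to[0,1]$ be positive definite with $\varphi\ge1-\varepsilon^2/2$ on $\mathcal S$. Let $r,t>0$, and let $\beta:[0,\infty)\to[0,\infty]$ satisfy
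\[
\sum_{g\in K}\varphi(g)\le r\beta(\lambda)+|K|e^{-t\lambda}
\]
for all finite $K\subseteq G$ and all $\lambda\ge0$. Then $\log\beta(\lambda)\ge f(t\lambda/8)$ for large $\lambda$.
\end{cor}

\begin{proof}
Since $1\in\mathcal S$, we have $1/2\le\varphi(1)\le1$, and Theorem \ref{lower} applies to $\varphi/\varphi(1)$. For large $\lambda$ choose a scale $k\in[t\lambda/4,t\lambda/2]$, so that $t\lambda\ge k+2$. The subgroup $K$ given by the theorem yields
\[
r\beta(\lambda)\ge|K|\big(\tfrac12e^{-k}-e^{-k-2}\big)\ge\tfrac13e^{f(k)-k}.
\]
As $k=o(f(k))$, for large $\lambda$ we get $\log\beta(\lambda)\ge f(k)/2\ge f(k/2)\ge f(t\lambda/8)$.
\end{proof}

\section{Von Neumann algebras with prescribed spectral growth}

We can now prove the main result.

\begin{thm}\label{main}
For every admissible function $f$, the algebra $N_f=L(G_f)$ is a ${\rm II}_1$ factor with separable predual, with the Haagerup property, and of spectral growth type $f$. More precisely:
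\begin{itemize}
\item[i)] there is a Dirichlet form on $N_f$, with respect to the trace, such that $\log\beta_\E(\lambda)\le f(C\lambda)$ for some $C$ and all $\lambda\ge1$;
\item[ii)] if $N_f$ embeds stably into a $\sigma$-finite von Neumann algebra $M$, then every Dirichlet form on $M$, with respect to any faithful normal state, satisfies $\log\beta_\E(\lambda)\ge f(c\lambda)$ for some $c>0$ and all large $\lambda$.
\end{itemize}
\end{thm}

\begin{proof}
By Theorem \ref{upper}, $G_f$ is a countably infinite icc group, so $N_f$ is a ${\rm II}_1$ factor with separable predual. The form $\E_\ell$ proves i), and with it the Haagerup property. For ii), take the functions $\varphi_t$ of Lemma \ref{transfer}, fix $t$ so small that $\varphi_t\ge1-\varepsilon^2/2$ on $\mathcal S$, and apply Corollary \ref{count}.
\end{proof}

\begin{cor}
The values of the spectral growth exponent on ${\rm II}_1$ factors with separable predual and the Haagerup property form exactly the set $\{0\}\cup[1,\infty]$.
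\end{cor}

\begin{proof}
If $\alpha(N)<1$, then $N$ is amenable by Theorem \ref{known} ii). So $N\cong R$ by [Co], and $\alpha(N)=0$. The values $0$ and $1$ occur by Example \ref{examples}. Theorem \ref{main} gives $\alpha(N_f)=a$ for $f(x)=x^a$ with $a>1$, and $\alpha(N_f)=\infty$ for $f(x)=x^2e^x$.
\end{proof}

\begin{cor}
Let $M_1,M_2,\dots$ be von Neumann algebras with separable predual and the Haagerup property. There is a finitely generated icc group $G$ with the Haagerup property such that $L(G)$ embeds stably into none of them. In particular, no separable ${\rm II}_1$ factor with the Haagerup property contains all such factors.
\end{cor}

\begin{proof}
By Theorem \ref{known} i), $M_j$ has a Dirichlet form with finite counting function $\beta_j$. The function
\[
f(x)=x^2\Big(1+\sum_{j\le x}\log\big(1+\beta_j(x^2)\big)\Big)
\]
is admissible. For all $j$ and $c>0$ it satisfies $f(c\lambda)>\log\beta_j(\lambda)$ when $\lambda$ is large. Take $G=G_f$ and apply Theorem \ref{main} ii).
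\end{proof}

We end with two consequences for groups. Call $G$ a \emph{measure subgroup} of a countable group $G'$ if the two groups have commuting measure preserving actions on a nonzero standard $\sigma$-finite measure space, each action admits a measurable fundamental domain, and that of $G'$ has finite measure. This covers both subgroups and measure equivalent groups.

\begin{cor}
Let $f$ be admissible.
\begin{itemize}
\item[i)] The group $G_f$ has the Haagerup property but not the integrable Haagerup property. In fact, no normalized positive definite function sufficiently close to $1$ on $\mathcal S$ belongs to $l^p(G_f)$ for any $p<\infty$.
\item[ii)] If $G_f$ is a measure subgroup of $G'$, then every c.n.d.\ function $\ell'\ge0$ on $G'$ satisfies $\#\{\ell'\le\lambda\}\ge\exp f(c\lambda)$ for some $c>0$ and all large $\lambda$.
\end{itemize}
In particular, the groups $G_{x^a}$, $a>1$, are pairwise not measure equivalent, and no countable group with the Haagerup property has all the $G_f$ as measure subgroups.
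\end{cor}

\begin{proof}
i) For $p\ge1$, Theorem \ref{lower} and Jensen's inequality give $\sum_{g\in K}|\varphi(g)|^p\ge e^{f(k)-pk}$, which is unbounded in $k$.

ii) Let $X$ be a fundamental domain for $G'$, normalized to have measure $1$. For $g\in G_f$ and $x\in X$, define $z(g,x)\in G'$ by $g\cdot x:=z(g,x)gx\in X$. This is a cocycle over a measure preserving action of $G_f$ on $X$. Choose $X_0\subseteq X$ of measure close to $1$ and contained in a finite number $r$ of translates of a fundamental domain for $G_f$. The function
\[
\varphi(g)=\int_X1_{X_0}(x)\,1_{X_0}(g\cdot x)\,e^{-t\ell'(z(g,x))}\,dx
\]
is positive definite, being a diagonal coefficient of the representation induced through $z$ from the cyclic representation of $e^{-t\ell'}$. We have $\varphi\ge1-\varepsilon^2/2$ on $\mathcal S$ if $X_0$ is large enough and $t$ is small enough. For almost every $x$ and every $\gamma\in G'$, at most $r$ elements $g$ satisfy $g\gamma x\in X_0$. Hence
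\[
\sum_{g\in K}\varphi(g)\le r\,\#\{\ell'\le\lambda\}+|K|e^{-t\lambda},
\]
and Corollary \ref{count} applies. The last assertions follow from Theorem \ref{upper} and from the choice of $f$ made in the preceding proof.
\end{proof}

\begin{rem}
i) Since $\Lambda$ is locally finite, each $N_f$ is a crossed product of a hyperfinite algebra by a free group of finite rank. So the spectral growth of a crossed product cannot be bounded in terms of those of the algebra and of the acting group.

ii) The condition $a>1$ is used to sum over the scales in Theorem \ref{upper}. Our construction determines all possible exponents, but it does not decide which types $f$ with $f(x)=x^{1+o(1)}$ occur besides $f(x)=x$. The type $x\log x$, for instance, is not covered.
\end{rem}

\end{document}
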